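\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}

\title[Equivariant coarse Baum--Connes without coefficients]{The equivariant coarse Baum--Connes conjecture for groups satisfying the Baum--Connes conjecture without coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ act properly and isometrically on a space $X$ with bounded geometry. Suppose that $X$ is equivariantly coarsely equivalent to $\Gamma\times X/\Gamma$, and that $X/\Gamma$ embeds coarsely into Hilbert space and has coarse cohomology of finite type. We show that the equivariant coarse Baum--Connes conjecture for $(X,\Gamma)$ then follows from the Baum--Connes conjecture for $\Gamma$ with trivial coefficients. This applies to cocompact lattices of any rank and to some groups containing expanders. We prove a corresponding $K$-amenability statement. The finiteness assumption cannot be dropped: when the quotient is a regular tree, the conjecture is equivalent to the Baum--Connes conjecture with coefficients in $\ell^\infty(\N,\K)$, which is strictly stronger.
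\end{abstract}

\maketitle

\section{Introduction}

The Baum--Connes conjecture \cite{BCH} predicts the $K$-theory of the reduced $C^*$-algebra of a countable group. Higson and Kasparov \cite{HK} proved it, with arbitrary coefficients, for a-T-menable groups. Its coarse counterpart \cite{HR} predicts the $K$-theory of a Roe algebra. Yu \cite{Yu} proved it for spaces with bounded geometry which embed coarsely into Hilbert space.

Both are special cases of one statement. By a \emph{$\Gamma$-space} we mean a discrete metric space $X$ with bounded geometry on which a countable group $\Gamma$ acts properly and isometrically. The equivariant coarse Baum--Connes conjecture asserts that
$$\mathrm{Ind}^\Gamma:\lim_{d\to\infty}K_*^\Gamma(P_d(X))\to K_*(C^*(X)^\Gamma)$$
is an isomorphism.

Fu and Wang \cite{FW} proved this when $X$ has an equivariant coarse embedding into Hilbert space. Deng, Fu and Wang \cite{DFW} proved it when $\Gamma$ is amenable, $X/\Gamma$ is coarsely embeddable, and the orbits are uniformly equivariantly coarsely equivalent. Fu and Zhang \cite{FZ} extended their theorem to a-T-menable groups. Guo \cite{Guo} gave a groupoid formulation, and proved injectivity for free actions on coarsely embeddable spaces. In all of the isomorphism results just listed, $\Gamma$ satisfies the Baum--Connes conjecture with arbitrary coefficients. The proof in \cite{DFW} uses this for infinite products of algebras indexed by the quotient.

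Two recent results provide groups for which that input is unavailable. Ma, Tiwari and Yu \cite{MTY} proved the conjecture without coefficients for cocompact lattices in semisimple Lie groups of any rank. For simple groups of higher rank the conjecture with coefficients is open, and Lafforgue \cite{La} has described an obstruction to the known methods. Alekseev and Finn-Sell \cite{AFS} proved the conjecture without coefficients for some groups containing expanders, where the conjecture with coefficients is false. In this paper, we ask how much of the theorem of \cite{DFW} survives for such groups.

We call a $\Gamma$-space $X$ \emph{split} if there is an equivariant coarse equivalence $\Gamma\times X/\Gamma\to X$. For a finitely generated group with finite centre, the orbit assumption of \cite{DFW} implies that $X$ is split (Lemma \ref{split}). We say that a space $Y$ has \emph{finite type} if for all $p$ and $d$ there is $d'\geq d$ such that the restriction map
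$$H^p_c(P_{d'}(Y);\Z)\to H^p_c(P_d(Y);\Z)$$
has finitely generated image. Nets in uniformly contractible manifolds with bounded geometry have finite type, and so do fundamental groups of closed aspherical manifolds. The main result is as follows.

\begin{thm}\label{main}
Let $X$ be a split $\Gamma$-space such that $Y=X/\Gamma$ has finite type and embeds coarsely into Hilbert space. If $\Gamma$ satisfies the Baum--Connes conjecture with trivial coefficients, then $\mathrm{Ind}^\Gamma$ is an isomorphism. The converse holds if $K_*(C^*(Y))$ has $\Z$ as a direct summand.
\end{thm}

No exactness or approximation property of $\Gamma$ is assumed. In particular, the theorem applies to the groups of \cite{AFS}, although $X$ then contains an expander. Together with \cite{MTY}, it gives the following.

\begin{cor}\label{lattice}
Let $\Gamma$ be a cocompact lattice in a connected semisimple Lie group with finite centre and no compact factors. Let $X$ be a $\Gamma$-space whose orbits are uniformly equivariantly coarsely equivalent. If $X/\Gamma$ has finite type and embeds coarsely into Hilbert space, then $\mathrm{Ind}^\Gamma$ is an isomorphism.
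\end{cor}

When the quotient is a Euclidean space, Theorem \ref{main} follows from a Mayer--Vietoris argument and an Eilenberg swindle. Its content lies in quotients with no such contraction. The same proof gives a form of the second theorem of \cite{DFW} in which only $K$-groups of $\Gamma$ enter the assumption.

\begin{thm}\label{main2}
Let $X$ be a split $\Gamma$-space such that $X/\Gamma$ has finite type and embeds coarsely into Hilbert space. If $K_*(C^*_{\max}(\Gamma))\to K_*(C^*_r(\Gamma))$ is an isomorphism, then so is
$$\lambda_*:K_*(C^*_{\max}(X)^\Gamma)\to K_*(C^*(X)^\Gamma).$$
\end{thm}

The next theorem says exactly what is needed to remove the finite type assumption. Here $T$ is the vertex set of the $3$-regular tree, and $\K$ is the algebra of compact operators on $H=\ell^2(\N)$.

\begin{thm}\label{main3}
For a countable group $\Gamma$, the following are equivalent.
\begin{enumerate}[(1)]
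\item $\mathrm{Ind}^\Gamma$ is an isomorphism for every split $\Gamma$-space whose quotient embeds coarsely into Hilbert space.
\item $\mathrm{Ind}^\Gamma$ is an isomorphism for $X=\Gamma\times T$.
\item $\Gamma$ satisfies the Baum--Connes conjecture with coefficients in $\ell^\infty(\N,\K)$, with the trivial action.
\end{enumerate}
There is a finitely generated group which satisfies the Baum--Connes conjecture with trivial coefficients and fails these conditions.
\end{thm}

The result one would most like to have is statement (1) for higher rank lattices. We do not prove it. Theorem \ref{main3} identifies it with an open case of the conjecture with coefficients, and Corollary \ref{lattice} is the part we can obtain.

The proofs rest on one observation. For any $C^*$-algebra $D$, the groups $K_*(\ell^\infty(S,\K)\otimes D)$ are functorial in the set $S$ for all locally finite integer matrices, with no bound on the entries or the propagation. A chain homotopy on the quotient can therefore be used even if it has no metric control. The other tools are known. We use the coarse groupoid \cite{STY,Guo}, Tu's theorem \cite{Tu}, the spectral sequence of Proietti and Yamashita \cite{PY}, and the Dirac morphism of Meyer and Nest \cite{MN}. The link between assembly maps and K\"unneth formulas comes from \cite{CEO}, and the role of $\ell^\infty(\N,\K)$ in uniform versions of the conjecture from \cite{OY}. The last assertion of Theorem \ref{main3} combines \cite{AFS} with the ghost projection argument of \cite{HLS,Oz}.

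Section 2 expresses the failure of the conjecture as the $K$-theory of a tensor product. Section 3 proves a K\"unneth formula for the maximal and reduced Roe algebras of the quotient. Section 4 deduces the main results.

\section{The equivariant coarse Baum--Connes conjecture}

In this section, we fix notation, recall the results we need on groupoids, and attach to each group an algebra whose $K$-theory measures the failure of the conjecture. The symbol $\otimes$ denotes the minimal tensor product.

\subsection{Roe algebras and split actions}

We use the definitions of \cite[Section 2]{DFW}. Thus $\C[X]^\Gamma$ is the algebra of invariant, locally compact operators of finite propagation on an admissible module. Its reduced and maximal completions are $C^*(X)^\Gamma$ and $C^*_{\max}(X)^\Gamma$. Groups carry proper left invariant metrics.

The $K$-theory of both completions is invariant under an equivariant coarse equivalence $\Phi:X'\to X$. So is the domain of $\mathrm{Ind}^\Gamma$. Indeed, for a fixed large $c$, send $x\in X$ to the barycentre of the finite set $\{z:d(\Phi(z),x)\leq c\}$ and extend affinely. This gives equivariant proper maps $P_d(X)\to P_{d'}(X')$, whose composites with $\Phi$ are linearly homotopic to the inclusions.

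For a split space we may therefore assume $X=\Gamma\times Y$. On the module $\ell^2(\Gamma\times Y)\otimes H$, the algebra $\C[X]^\Gamma$ is the algebraic tensor product of $\C[Y]$ and $\C\Gamma$. Hence
\begin{equation}\label{tensor}
C^*(X)^\Gamma=C^*(Y)\otimes C^*_r(\Gamma),\qquad
C^*_{\max}(X)^\Gamma=C^*_{\max}(Y)\otimes_{\max}C^*_{\max}(\Gamma).
\end{equation}

The orbits of $X$ are \emph{uniformly equivariantly coarsely equivalent} if any two are related by an equivariant coarse equivalence, with control functions independent of the pair.

\begin{lem}\label{split}
Let $\Gamma$ be finitely generated with finite centre. If the orbits of a $\Gamma$-space $X$ are uniformly equivariantly coarsely equivalent, then $X$ is split.
\end{lem}

\begin{proof}
Fix $x_0\in X$. For each orbit $y\in Y=X/\Gamma$, let $x_y\in y$ be the image of $x_0$ under one of the given equivalences. There are non-decreasing functions $a,b$ tending to infinity such that
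$$a(|\gamma|)\leq d(x_y,\gamma x_y)\leq b(|\gamma|)\qquad(\gamma\in\Gamma,\ y\in Y).$$
Suppose $d(x_y,gx_{y'})\leq r$. For each generator $s$,
$$a(|g^{-1}sg|)\leq d(gx_{y'},sgx_{y'})\leq 2r+b(1).$$
So the conjugates $g^{-1}sg$ lie in a finite set depending only on $r$. They determine $g$ modulo the centre, so $g$ lies in a finite set $F_r$.

The map $(\gamma,y)\mapsto\gamma x_y$ is equivariant and onto. If $d(\gamma x_y,\gamma'x_{y'})\leq r$, then $d(y,y')\leq r$ and $\gamma^{-1}\gamma'\in F_r$. Conversely, if $d(y,y')\leq r$, there is $g\in F_r$ with $d(x_y,gx_{y'})\leq r$. Then
$$d(\gamma x_y,\gamma'x_{y'})\leq r+b(|g|)+b(|\gamma^{-1}\gamma'|).$$
Thus the map is a coarse equivalence.
\end{proof}

\subsection{The coarse groupoid}\label{groupoid}

Let $Y$ have bounded geometry, and let $\xi$ be a coarse embedding of $Y$ into Hilbert space. We use a second countable model of the coarse groupoid $G(Y)$, as in \cite[Sections 3 and 5]{STY}.

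For each integer $d\geq0$, colour $Y$ with finitely many colours so that distinct points at distance at most $2d$ have different colours. For each pair of colours $i,j$, the set
$$\{(x,y):d(x,y)\leq d,\ x\text{ has colour }i,\ y\text{ has colour }j\}$$
is the graph of a partial bijection $t_{d,i,j}$. Choose a countable Boolean algebra $\mathfrak B$ of subsets of $Y$ such that:
\begin{enumerate}[(1)]
\item $\mathfrak B$ contains all colour classes and is invariant under every $t=t_{d,i,j}$;
\item each bounded function $y\mapsto\|\xi(ty)-\xi(y)\|^2$ is a uniform limit of $\mathfrak B$-simple functions.
\end{enumerate}
Let $\G$ be the Stone space of the ring of subsets of $Y\times Y$ generated by the graphs of the restrictions $t|_W$, for $W\in\mathfrak B$.

Then $\G$ is a second countable Hausdorff ample groupoid with compact unit space, and $G(Y)=\beta Y\rtimes\G$. It is principal. Indeed, an isotropy element lies in the closure of the graph of some $t_{d,i,i}$, and that graph is contained in the diagonal. The kernel $\|\xi(x)-\xi(y)\|^2$ extends to a continuous proper function of conditionally negative type, so $\G$ is a-T-menable.

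For a countable set $S$, put $A_S=\ell^\infty(S,\K)$. The partial bijections make $A_Y$ a $\G$-algebra. An operator of finite propagation is a finite sum of elements of $A_Y$ times partial translations. Consequently, for a $C^*$-algebra $D$ with trivial action,
\begin{equation}\label{crossed}
\begin{aligned}
(A_Y\otimes D)\rtimes_r\G&=C^*(Y)\otimes D,\\
(A_Y\otimes_{\max}D)\rtimes_{\max}\G&=C^*_{\max}(Y)\otimes_{\max}D.
\end{aligned}
\end{equation}

We shall use the following known results.

\begin{thm}\label{facts}
Let $\HH$ be a second countable Hausdorff ample groupoid, and let $B$ be a separable $\HH$-algebra.
\begin{enumerate}[(1)]
\item Both sides of the assembly map $K_*^{\mathrm{top}}(\HH;B)\to K_*(B\rtimes_r\HH)$ are homological functors on $KK^{\HH}$. They commute with countable direct sums and increasing unions. The map is an isomorphism if $B$ is proper \cite{BD,BP}.
\item If $K_*(B|_L\rtimes L)=0$ for every compact open subgroupoid $L$, then $K_*^{\mathrm{top}}(\HH;B)=0$ \cite{Bo}.
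\item If $\HH$ is a-T-menable, then $B$ is $KK^{\HH}$-equivalent to a proper algebra, and $B\rtimes_{\max}\HH\to B\rtimes_r\HH$ induces an isomorphism on $K$-theory \cite{Tu}.
\item If $\HH$ is a-T-menable and principal, there is a convergent spectral sequence \cite{PY}
$$E^2_{pq}=H_p(\HH;K_q(B))\Longrightarrow K_{p+q}(B\rtimes_r\HH).$$
\end{enumerate}
\end{thm}

For non-separable coefficients we pass to the limit over separable invariant subalgebras. This commutes with $K$-theory, with both crossed products and with groupoid homology.

\begin{thm}[{\cite[Theorem 1.1]{Guo}}]\label{guo}
For a free action on a $\Gamma$-space $X$, the map $\mathrm{Ind}^\Gamma$ is isomorphic to the assembly map of the groupoid
$$G(X,\Gamma)=\bigcup_{r\geq0}\beta\big(\{(x,x'):d(x,x')\leq r\}/\Gamma\big)$$
with coefficients in $\ell^\infty(X,\K)^\Gamma$.
\end{thm}

For $X=\Gamma\times Y$, this groupoid is $\Gamma\times G(Y)$ and the coefficient algebra is $A_Y$. Since $G(Y)=\beta Y\rtimes\G$, we may replace $G(Y)$ by $\G$ without changing the assembly map \cite[Section 4]{STY}.

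\subsection{The obstruction algebra}

Meyer and Nest \cite{MN} construct an exact triangle $P\to\C\to N\to$ in $KK^\Gamma$. The algebra $P$ lies in the localizing subcategory generated by the algebras induced from finite subgroups. The algebra $N$ is zero in $KK^F$ for every finite subgroup $F$. The assembly map with coefficients in $A$ is the induced map $K_*((P\otimes A)\rtimes_r\Gamma)\to K_*(A\rtimes_r\Gamma)$.

\begin{defn}
The \emph{obstruction algebra} of $\Gamma$ is the separable $C^*$-algebra $D_\Gamma=N\rtimes_r\Gamma$.
\end{defn}

Thus $\Gamma$ satisfies the Baum--Connes conjecture with coefficients in an algebra $A$ with trivial action if and only if $K_*(A\otimes D_\Gamma)=0$.

\begin{prop}\label{obstruction}
Let $X$ be a split $\Gamma$-space whose quotient $Y$ embeds coarsely into Hilbert space. Then $\mathrm{Ind}^\Gamma$ is an isomorphism if and only if $K_*(C^*(Y)\otimes D_\Gamma)=0$.
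\end{prop}

\begin{proof}
Put $\HH=\Gamma\times\G$, and let $B\subset A_Y$ be a separable $\G$-subalgebra. For a separable $\Gamma$-algebra $C$, let $\mu_C$ be the assembly map of $\HH$ with coefficients in $C\otimes B$.

By Theorem \ref{facts}(1), the algebras $C$ for which $\mu_C$ is an isomorphism form a localizing subcategory of $KK^\Gamma$. By Theorem \ref{facts}(3), $B$ is $KK^\G$-equivalent to a proper $\G$-algebra $B'$. If $C$ is induced from a finite subgroup, then $C\otimes B'$ is a proper $\HH$-algebra, so $\mu_C$ is an isomorphism. It follows that $\mu_P$ is an isomorphism.

Next, let $L\subset\HH$ be a compact open subgroupoid. Its image in $\G$ is compact, open and principal, so some compact open set $U$ meets each orbit of $L$ exactly once. The restriction $L|_U$ is a locally constant bundle of finite subgroups of $\Gamma$. Hence it is a finite disjoint union of groupoids $F_i\times U_i$, and $(N\otimes B)|_L\rtimes L$ is Morita equivalent to
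$$\bigoplus_i\,(N\rtimes F_i)\otimes\chi_{U_i}B.$$
Each $N\rtimes F_i$ is zero in $KK$. By Theorem \ref{facts}(2), $K_*^{\mathrm{top}}(\HH;N\otimes B)=0$.

These two facts identify $\mu_\C$, naturally in $B$, with the map
$$K_*\big((P\rtimes_r\Gamma)\otimes(B\rtimes_r\G)\big)\to K_*\big(C^*_r(\Gamma)\otimes(B\rtimes_r\G)\big).$$
The third term of its long exact sequence is $K_*(D_\Gamma\otimes(B\rtimes_r\G))$. Take the limit over $B$, and apply Theorem \ref{guo} and \eqref{crossed}.
\end{proof}

\section{Roe algebras with coefficients along the quotient space}

In this section, we study the tensor products of the Roe algebras of $Y$ with an arbitrary $C^*$-algebra $D$. We first describe the $E^2$-term of the spectral sequence by an additive functor. We then show that this term vanishes when $Y$ has finite type and $K_*(D)=0$.

\subsection{An additive functor}

Fix $D$, a degree $q$, and a tensor norm $\nu\in\{\min,\max\}$. For a countable set $S$, let $\Z[S]$ be the group of finitely supported functions on $S$, and put
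$$\mathsf F(\Z[S])=K_q(A_S\otimes_\nu D).$$

\begin{lem}\label{functor}
$\mathsf F$ extends to a contravariant additive functor on the category of countable free abelian groups and all homomorphisms. If $K_q(D)=0$, it vanishes on finitely generated groups.
\end{lem}

\begin{proof}
Let $u:\Z[S']\to\Z[S]$ be given by $u(\delta_t)=\sum_su_{st}\delta_s$, and suppose first that all $u_{st}\geq0$. For each $t\in S'$ the sum is finite. Choose an isometry $V_t:\bigoplus_sH^{\oplus u_{st}}\to H$, and define a $*$-homomorphism $u^\sharp:A_S\to A_{S'}$ by
$$u^\sharp(a)(t)=V_t\Big(\bigoplus_sa(s)^{\oplus u_{st}}\Big)V_t^*.$$
Each value is compact and has norm at most $\|a\|$. No bound on $\sum_su_{st}$ is needed.

For a second choice $V'_t$, the family $w=(V_t'V_t^*)_t$ is a partial isometry in the multiplier algebra of $A_{S'}$. It conjugates one homomorphism to the other, and $w^*w$ acts as the identity on the range of the first. The same holds for $w\otimes1$. Therefore
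$$\mathsf F(u)=(u^\sharp\otimes\mathrm{id}_D)_*$$
does not depend on the choice.

For suitable choices of isometries, $(u+v)^\sharp$ is the orthogonal sum of $u^\sharp$ and $v^\sharp$, and $(uv)^\sharp=v^\sharp u^\sharp$. So $\mathsf F$ is additive and functorial on non-negative matrices. Every homomorphism is a difference $u_+-u_-$ of two such matrices. By additivity, $\mathsf F(u_+)-\mathsf F(u_-)$ depends only on the difference, and this defines the functor. Finally, $\mathsf F(\Z[S])=K_q(D)^S$ when $S$ is finite.
\end{proof}

Let $A$ be a countable abelian group, with a resolution $0\to R\to L\to A\to0$ by countable free groups. Put
$$\mathsf F_0(A)=\ker\big(\mathsf F(L)\to\mathsf F(R)\big),\qquad
\mathsf F_1(A)=\operatorname{coker}\big(\mathsf F(L)\to\mathsf F(R)\big).$$
Maps between free resolutions exist and are unique up to chain homotopy, so $\mathsf F_0$ and $\mathsf F_1$ are contravariant functors. If $A$ is free, then $\mathsf F_0(A)=\mathsf F(A)$ and $\mathsf F_1(A)=0$. If $K_q(D)=0$, both functors vanish on finitely generated groups.

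\begin{lem}\label{uct}
For a cochain complex $C$ of countable free abelian groups, there is a natural exact sequence
$$0\to\mathsf F_1(H^{p+1}(C))\to H_p(\mathsf F(C))\to\mathsf F_0(H^p(C))\to0.$$
\end{lem}

\begin{proof}
The groups $Z^p$ of cocycles and $B^p$ of coboundaries are free. So each sequence $0\to Z^p\to C^p\to B^{p+1}\to0$ splits. Applying $\mathsf F$ gives a short exact sequence of chain complexes
$$0\to\mathsf F(B^{\bullet+1})\to\mathsf F(C^\bullet)\to\mathsf F(Z^\bullet)\to0,$$
in which the outer complexes have zero differential. The connecting map $\mathsf F(Z^p)\to\mathsf F(B^p)$ is induced by the inclusion $B^p\subset Z^p$, which is a free resolution of $H^p(C)$. The long exact sequence gives the result.
\end{proof}

\subsection{The homology of the coarse groupoid}

Let $Y$ and $\G$ be as in Section \ref{groupoid}. Put
$$S_p(d)=\{(y_0,\dots,y_p)\in Y^{p+1}:d(y_i,y_j)\leq d\text{ for all }i,j\}.$$
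The face maps $\partial_i:S_p(d)\to S_{p-1}(d)$ have finite fibres. With the differential $\sum_i(-1)^i\partial_i^*$, the groups $\Z[S_p(d)]$ form a cochain complex $C(d)$. It computes $H^*_c(P_d(Y);\Z)$, and restriction gives maps $C(d')\to C(d)$ for $d'\geq d$.

\begin{lem}\label{homology}
For $B=A_Y\otimes_\nu D$, we have
$$H_p(\G;K_q(B))\cong\lim_{d\to\infty}H_p\big(\mathsf F(C(d))\big).$$
\end{lem}

\begin{proof}
Put $M=K_q(B)$. The left side is the homology of the standard complex
$$C_c(\G^{(p)},\Z)\otimes_{C(\G^{(0)},\Z)}M,$$
where $\G^{(p)}$ maps to the unit space by its last vertex. For $W\in\mathfrak B$ we have $\chi_WM=\mathsf F(\Z[W])$. A partial translation acts on these summands by applying $\mathsf F$ to the corresponding bijection.

The closures of the sets $S_p(d)$ are compact and open, and they exhaust $\G^{(p)}$. Split $S_p(d)$ into finitely many pieces according to the colours of the $p+1$ coordinates. On each piece every coordinate projection is injective, with image in $\mathfrak B$. A piece with last coordinate ranging over $W$ contributes the summand $\chi_WM$. So the chains supported on the closure of $S_p(d)$ form the group $\mathsf F(\Z[S_p(d)])$.

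A face map sends each piece injectively into a piece of $S_{p-1}(d)$. On the corresponding summands it acts by an inclusion, preceded by a partial translation when the last vertex is deleted. In both cases this is the restriction of $\mathsf F(\partial_i^*)$. Hence the standard complex is $\lim_d\mathsf F(C(d))$, and homology commutes with this limit.
\end{proof}

\begin{prop}\label{vanish}
Let $B=A_Y\otimes_\nu D$.
\begin{enumerate}[(1)]
\item If $H_p(\G;K_*(B))=0$ for all $p$, then $K_*(B\rtimes_r\G)$ and $K_*(B\rtimes_{\max}\G)$ vanish.
\item If $H_p(\G;K_*(B))=0$ for all $p\neq1$ and $K_*(B\rtimes_r\G)=0$, then $H_1(\G;K_*(B))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The only issue is that $B$ is not separable. Each group in the statement is the limit of the corresponding groups for separable $\G$-subalgebras, and those groups are countable.

Let $B_0\subset B$ be a separable $\G$-subalgebra. We can choose separable $\G$-subalgebras $B_0\subset B_1\subset\cdots$ such that each inclusion induces zero on all the groups that are assumed to vanish for $B$. Those groups then vanish for $B'=\overline{\bigcup_n B_n}$.

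In case (1), parts (3) and (4) of Theorem \ref{facts} show that both crossed products of $B'$ have zero $K$-theory. In case (2), the spectral sequence for $B'$ is concentrated in the column $p=1$ and converges to zero, so that column vanishes. Every element of the groups in the conclusions comes from some $B_0$, and therefore is zero.
\end{proof}

\subsection{The maximal and reduced K\"unneth formulas}

For a separable $C^*$-algebra $D$, put
$$\mathsf T(D)=K_*(C^*(Y)\otimes D),\qquad
\mathsf T_{\max}(D)=K_*(C^*_{\max}(Y)\otimes_{\max}D).$$

\begin{prop}\label{kunneth}
Suppose that $Y$ has finite type and embeds coarsely into Hilbert space.
\begin{enumerate}[(1)]
\item $\mathsf T$ and $\mathsf T_{\max}$ invert every $KK$-morphism which induces an isomorphism on $K$-theory.
\item The natural map $\mathsf T_{\max}(D)\to\mathsf T(D)$ is an isomorphism.
\item There is an exact sequence
$$0\to K_*(C^*(Y))\otimes K_*(D)\to\mathsf T(D)\to\operatorname{Tor}\big(K_*(C^*(Y)),K_*(D)\big)\to0,$$
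in which the second map has degree one.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $K_*(D)=0$. Fix $p$ and $d$. Since $Y$ has finite type, some restriction map $H^p(C(d'))\to H^p(C(d))$ factors through a finitely generated group. The functors $\mathsf F_0$ and $\mathsf F_1$ vanish on that group. Hence
$$\lim_{d\to\infty}\mathsf F_i\big(H^p(C(d))\big)=0\qquad(i=0,1).$$
By Lemmas \ref{uct} and \ref{homology}, all the groups $H_p(\G;K_q(A_Y\otimes_\nu D))$ vanish, for both choices of $\nu$. Proposition \ref{vanish}(1) and \eqref{crossed} give $\mathsf T(D)=\mathsf T_{\max}(D)=0$.

Both functors are homotopy invariant, stable and split exact. So they, and the natural map between them, factor through $KK$ \cite{Hi}. They take mapping cone sequences to long exact sequences. A morphism inducing an isomorphism on $K$-theory has a cone with zero $K$-theory. This proves (1).

For any separable $D$, there are a separable commutative algebra $D_0$ and a $KK$-morphism $D_0\to D$ inducing an isomorphism on $K$-theory \cite{RS}. By (1), it suffices to prove (2) and (3) for $D_0$. Since $D_0$ is nuclear, (2) is Theorem \ref{facts}(3) for the algebra $A_Y\otimes D_0$. Statement (3) is the K\"unneth theorem with one commutative factor \cite{RS}.
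\end{proof}

\section{Proof of the main results}

In this section, we combine Propositions \ref{obstruction} and \ref{kunneth}, and then treat the tree.

We first recall the cohomology of the examples. Let $Y$ be a net in a uniformly contractible manifold or simplicial complex $M$ with bounded geometry. Then there are proper maps $M\to P_d(Y)\to M$ for large $d$. The composite on $M$ is properly homotopic to the identity, and the composite on $P_d(Y)$ becomes properly homotopic to the inclusion in a larger Rips complex \cite{HR}. So the inverse system $H^*_c(P_d(Y);\Z)$ is pro-isomorphic to the constant system $H^*_c(M;\Z)$.

If $M$ is a manifold, this group is $\Z$ by Poincar\'e duality, so $Y$ has finite type. If $M$ is the $3$-regular tree, it is free of infinite rank in degree one and zero in the other degrees.

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $\Gamma$ satisfies the Baum--Connes conjecture, then $K_*(D_\Gamma)=0$. By Proposition \ref{kunneth}, $K_*(C^*(Y)\otimes D_\Gamma)=0$. By Proposition \ref{obstruction}, $\mathrm{Ind}^\Gamma$ is an isomorphism.

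Conversely, if $\mathrm{Ind}^\Gamma$ is an isomorphism, the same two propositions give $K_*(C^*(Y))\otimes K_*(D_\Gamma)=0$. If $K_*(C^*(Y))$ has a summand $\Z$, it follows that $K_*(D_\Gamma)=0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{lattice}]
The lattice is finitely generated, and its centre is finite by the Borel density theorem. So $X$ is split by Lemma \ref{split}. The lattice satisfies the Baum--Connes conjecture with trivial coefficients by \cite[Theorem 1.1]{MTY}. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
By \eqref{tensor}, the map $\lambda_*$ is the composite
$$\mathsf T_{\max}(C^*_{\max}(\Gamma))\to\mathsf T_{\max}(C^*_r(\Gamma))\to\mathsf T(C^*_r(\Gamma)).$$
The two arrows are isomorphisms by parts (1) and (2) of Proposition \ref{kunneth}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Take $D=D_\Gamma$ and $\nu=\min$. Condition (3) says that $\mathsf F(\Z[\N])=0$ in both degrees $q$.

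Assume (3). Every countable free abelian group is a summand of $\Z[\N]$, so $\mathsf F=0$. Lemma \ref{homology} and Propositions \ref{vanish}(1) and \ref{obstruction} give (1). Trees embed coarsely into Hilbert space, so (1) implies (2).

Assume (2), and take $Y=T$. By Lemmas \ref{uct} and \ref{homology} and the cohomology of the tree,
$$H_p(\G;K_q(A_T\otimes D_\Gamma))\cong
\begin{cases}\mathsf F(\Z[\N]),&p=1,\\0,&p\neq1.\end{cases}$$
By Proposition \ref{obstruction}, $K_*(C^*(T)\otimes D_\Gamma)=0$. Proposition \ref{vanish}(2) now gives (3).

It remains to find the example. Alekseev and Finn-Sell \cite{AFS} construct a finitely generated group $\Gamma$ with three properties:
\begin{enumerate}[(a)]
\item it satisfies the Baum--Connes conjecture with trivial coefficients;
\item its assembly map is injective for all separable coefficients;
\item its Cayley graph contains an isometrically embedded expander $(\Theta_n)$.
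\end{enumerate}
Property (b) extends to all coefficients by taking limits. We show that (3) fails for this group.

Put $A=\ell^\infty(\N,\K)$, $A_0=c_0(\N,\K)$ and $Q=A/A_0$. Let $u_g\in C^*_r(\Gamma)$ be the canonical unitaries. Regard the matrix algebra $M_{\Theta_n}$ as a corner of $\K$, and let $\Delta_n\in M_{\Theta_n}$ be the graph Laplacian. Define
$$a_n=\sum_{v,w\in\Theta_n}\Delta_n(v,w)\,e_{vw}\otimes u_{v^{-1}w}.$$
Only the identity and the generators of $\Gamma$ occur in this sum, and their coefficients are bounded independently of $n$. So $a=(a_n)$ belongs to $(\prod_nM_{\Theta_n})\otimes C^*_r(\Gamma)$.

Conjugation by the unitary $\sum_ve_{vv}\otimes u_v$ takes $a_n$ to $\Delta_n\otimes1$. By the expander property, $0$ is isolated in the spectrum of $a$. Its spectral projection $p=(p_n)$ lies in $A\otimes C^*_r(\Gamma)$, and
$$p_n=\frac1{|\Theta_n|}\sum_{v,w\in\Theta_n}e_{vw}\otimes u_{v^{-1}w}.$$
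Every Fourier coefficient of $p_n$ has norm at most $1/|\Theta_n|$. So the image of $p$ in $Q\otimes C^*_r(\Gamma)$ has all Fourier coefficients zero, and is therefore zero. On the other hand, if $\tau$ is the canonical trace, then
\begin{equation}\label{trace}
(\mathrm{Tr}\otimes\tau)(p_n)=1\qquad\text{for every }n.
\end{equation}

Suppose that $[p]$ is the image of a class $z\in K_0^{\mathrm{top}}(\Gamma;A)$ under the assembly map. By (b), the image of $z$ in $K_0^{\mathrm{top}}(\Gamma;Q)$ is zero. Topological $K$-theory is half exact in the coefficients \cite{CE}, so $z$ comes from $K_0^{\mathrm{top}}(\Gamma;A_0)$. Hence $[p]$ comes from
$$K_0(A_0\otimes C^*_r(\Gamma))=\bigoplus_nK_0(\K\otimes C^*_r(\Gamma)).$$
Then $[p_n]=0$ for all large $n$, which contradicts \eqref{trace}. So the assembly map with coefficients in $A$ is not surjective.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFS} V. Alekseev and M. Finn-Sell, \emph{Controlled analytic properties and the Baum--Connes conjecture}, arXiv:2611.36244.
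\bibitem{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. 167 (1994).
\bibitem{Bo} C. B\"onicke, \emph{A going-down principle for ample groupoids and the Baum--Connes conjecture}, Adv. Math. 372 (2020).
\bibitem{BD} C. B\"onicke and C. Dell'Aiera, \emph{Going-down functors and the K\"unneth formula for crossed products by \'etale groupoids}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{BP} C. B\"onicke and V. Proietti, \emph{Categorical approach to the Baum--Connes conjecture for \'etale groupoids}, J. Inst. Math. Jussieu 23 (2024).
\bibitem{CE} J. Chabert and S. Echterhoff, \emph{Permanence properties of the Baum--Connes conjecture}, Doc. Math. 6 (2001).
\bibitem{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Going-down functors, the K\"unneth formula, and the Baum--Connes conjecture}, Geom. Funct. Anal. 14 (2004).
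\bibitem{DFW} J. Deng, B. Fu and Q. Wang, \emph{The equivariant coarse Baum--Connes conjecture for metric spaces with proper group actions}, arXiv:2109.11643.
\bibitem{FW} B. Fu and X. Wang, \emph{The equivariant coarse Baum--Connes conjecture for spaces which admit an equivariant coarse embedding into Hilbert space}, J. Funct. Anal. 271 (2016).
\bibitem{FZ} B. Fu and J. Zhang, \emph{The equivariant coarse Baum--Connes conjecture for actions by a-T-menable groups}, arXiv:2204.13313.
\bibitem{Guo} L. Guo, \emph{A groupoid approach to the equivariant coarse Baum--Connes conjecture}, arXiv:2604.25595.
\bibitem{Hi} N. Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. 126 (1987).
\bibitem{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).
\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002).
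\bibitem{HR} N. Higson and J. Roe, \emph{On the coarse Baum--Connes conjecture}, London Math. Soc. Lecture Note Ser. 227 (1995).
\bibitem{La} V. Lafforgue, \emph{Propri\'et\'e (T) renforc\'ee et conjecture de Baum--Connes}, in Quanta of Maths, Clay Math. Proc. 11 (2010).
\bibitem{MTY} Q. Ma, S. Tiwari and G. Yu, \emph{Decay rate and the Baum--Connes conjecture for high rank cocompact lattices}, arXiv:2612.24252.
\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006).
\bibitem{OY} H. Oyono-Oyono and G. Yu, \emph{Persistence approximation property and controlled operator $K$-theory}, arXiv:1403.7499.
\bibitem{Oz} N. Ozawa, \emph{An application of expanders to $B(\ell_2)\otimes B(\ell_2)$}, J. Funct. Anal. 198 (2003).
\bibitem{PY} V. Proietti and M. Yamashita, \emph{Homology and $K$-theory of dynamical systems I. Torsion-free ample groupoids}, Ergodic Theory Dynam. Systems 42 (2022).
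\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987).
\bibitem{STY} G. Skandalis, J.-L. Tu and G. Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology 41 (2002).
\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).
\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. 139 (2000).
\end{thebibliography}

\end{document}
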